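\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Generalized torsion of order at most three]{Generalized torsion elements of order at most three in $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himeno, Motegi and Teragaito showed that generalized torsion of order two in an aspherical $3$--manifold group comes from a Seifert fibered piece. We extend their classification to order three, where four types of elements occur. An element of order three is conjugate into a piece unless the manifold has one of three kinds of small Seifert fibered pieces. Each of these exceptions is necessary, and the statement fails for order four.

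We also determine all trivial products of three conjugates in Fuchsian groups, and we bound the length of an element of order three in a hyperbolic $3$--manifold by an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Even in a torsion-free group, a product of conjugates of a non-trivial element may be trivial. We write $g^x=x^{-1}gx$.

\begin{definition}
An element $g\ne1$ of a group $H$ is a \emph{generalized torsion element} if a product of $k\ge1$ conjugates of $g$ is trivial, and the least such $k$ is its \emph{order}. A \emph{generalized torsion triple} of $H$, or briefly a \emph{triple}, is a sequence $(g_1,g_2,g_3)$ of non-trivial elements which are conjugate in $H$ and satisfy $g_1g_2g_3=1$.
\end{definition}

So $g$ is a generalized torsion element of order three exactly when it belongs to a triple and is not conjugate to $g^{-1}$.

Throughout, $M$ is a compact, connected, orientable, irreducible $3$--manifold, other than a solid torus, and $G=\pi_1(M)$ is infinite, hence torsion-free. A \emph{piece} is a piece of the torus decomposition of $M$ \cite{AFW,JS,Jo}. A piece which is not Seifert fibered is given a geometrically finite hyperbolic structure whose cusps are exactly its boundary tori. We write $D^2(p,q)$ for any Seifert fiber space over the disk with two exceptional fibers of indices $p$ and $q$. Thus $D^2(2,3)$ is the trefoil exterior, and we regard the twisted $I$--bundle over the Klein bottle as $D^2(2,2)$.

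Himeno, Motegi and Teragaito \cite{HMT} proved that a generalized torsion element of order two in $G$ is conjugate to such an element of a Seifert fibered piece, and that this piece has a non-orientable base or an exceptional fiber of even index. Das and Das \cite{DD} treated Seifert fiber spaces independently. They also began the study of order three: they observed that a non-trivial product of two torsion elements of order three belongs to a triple, examined $\PSL(\Z)$, and lifted their examples to Seifert fiber spaces. For unrestricted order, Ito, Motegi and Teragaito \cite{IMT} found manifolds which have generalized torsion although none of their pieces does.

A \emph{coherent pair of pants} in a piece $X$ is a $\pi_1$--injective proper immersion of an oriented pair of pants $P$ into $X$, whose three oriented boundary curves lie on tori of $\partial X$ and are freely homotopic in $M$. Our main result is the following.

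\begin{theorem}\label{main}
There is a constant $L$, independent of $M$, such that every triple $(g_1,g_2,g_3)$ of $G$ is, after a simultaneous conjugation, of one of the following types.
\begin{enumerate}
\item[(i)] It is a triple of $\pi_1(X)$ for a Seifert fibered piece $X$ having an exceptional fiber of index divisible by three. Moreover $g_1=ab$, where $a,b\in\pi_1(X)$ and $a^3,b^3$ are powers of the regular fiber.
\item[(ii)] It is the boundary of a coherent pair of pants in a piece.
\item[(iii)] It is a triple of $\pi_1(X)$ for a hyperbolic piece $X$, and $g_1$ is represented by a closed geodesic of length at most $L$.
\item[(iv)] The element $g_1$ is not conjugate into any piece. There are adjacent pieces $X$ and $Y$ such that $Y$ is Seifert fibered with an exceptional fiber of even index, and $X=D^2(2,3)$ or $X=D^2(3,3)$ or $Y=D^2(2,2)$.
\end{enumerate}
\end{theorem}

All four types occur; see Subsection~\ref{examples}. Together with \cite{HMT}, the theorem characterizes the manifolds with generalized torsion of order at most three.

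\begin{corollary}\label{manifolds}
The group $G$ has a generalized torsion element of order at most three if and only if one of the following holds.
\begin{enumerate}
\item A Seifert fibered piece has a non-orientable base, or an exceptional fiber of index divisible by two or by three.
\item A piece which is hyperbolic or is $P\times S^1$ contains a coherent pair of pants.
\item The group of a hyperbolic piece has a triple of loxodromic elements of length at most $L$.
\end{enumerate}
\end{corollary}

It also shows how much of the locality of order two survives.

\begin{corollary}\label{local}
Suppose that no piece of $M$ is $D^2(2,2)$, $D^2(2,3)$ or $D^2(3,3)$, or that $G$ has no generalized torsion element of order two. Then every generalized torsion element of order at most three is conjugate into a piece.
\end{corollary}

None of the three pieces can be omitted (Example~\ref{ex:three}), and excluding them does not suffice for order four (Example~\ref{ex:four}). It is asked at the end of \cite{IMT} whether, when no piece has generalized torsion, every generalized torsion element is conjugate into a decomposing torus. For order three the answer is yes, since only type (ii), with boundary on decomposing tori, is then possible.

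The next results describe the types more precisely. We start with (iv).

\begin{theorem}\label{nonlocal}
Let $X$ and $Y$ be distinct pieces meeting along a torus $T$. Suppose that $x\in\pi_1(X)\setminus\pi_1(T)$ and $s,s'\in\pi_1(Y)\setminus\pi_1(T)$ satisfy
\[
s^2=s'^2\in\pi_1(T),\qquad s's\in\pi_1(T),\qquad x^2s^2x^{-1}s^2x^2s's=1.
\]
Then $x^{-1}sx^2s'$ is a generalized torsion element of order three which is not conjugate into a piece.

Conversely, assume that $M$ is not a closed manifold consisting of $D^2(2,3)$ and one other Seifert fibered piece. Then every element of type \textup{(iv)} has this form up to conjugation and inversion. Moreover, either $Y=D^2(2,2)$, or $s=s'$ and $X$ is $D^2(2,3)$ or $D^2(3,3)$.
\end{theorem}

Type (i) rests on a rigidity property of $2$--orbifold groups, which gives a converse to the construction in \cite{DD}. Call a triple of $\Gamma$ \emph{symmetric} if there is a torsion element $\sigma\in\Gamma$ of order three with $g_j^\sigma=g_{j+1}$ for all $j$. Indices are always taken modulo three.

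\begin{theorem}\label{orbifold}
Let $\Gamma$ be the fundamental group of a compact Euclidean or hyperbolic $2$--orbifold, possibly non-orientable, whose singularities are cone points. Then every triple of $\Gamma$ is symmetric.
\end{theorem}

\begin{corollary}\label{seifert}
Let $X$ be an orientable Seifert fiber space with Euclidean or hyperbolic base orbifold and regular fiber $h$. An element $g\ne1$ belongs to a triple of $\pi_1(X)$ if and only if
\[
g=ab,\qquad a\notin\langle h\rangle,\qquad a^3\in\langle h\rangle,\qquad a^3b^3h^{i+j}=1
\]
for some $a,b\in\pi_1(X)$ and integers $i,j$ such that $gh^i$ and $gh^j$ are conjugate to $g$. If the base is orientable and hyperbolic, this holds if and only if $g=ab$ with $a^3b^3=1$.
\end{corollary}

Hyperbolic pieces have no generalized torsion of order two. They may have order three, but only in a restricted way.

\begin{theorem}\label{kleinian}
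There is a constant $L$ such that every loxodromic element in a triple of a torsion-free Kleinian group has translation length at most $L$. The group of a hyperbolic piece has only finitely many conjugacy classes of generalized torsion elements of order three.
\end{theorem}

This resembles Thurston's bound on the length of a window frame \cite{Th}, but we do not assume that the $2$--complex defined by the relation is $\pi_1$--injective. Calegari \cite{Ca} obtained length bounds from small stable commutator length, and placed its first accumulation point in a closed hyperbolic manifold between $1/12$ and $1/2$. Order three only gives $\mathrm{scl}\le1/6$ \cite{IMT}.

We do not compute $L$, and we do not list the hyperbolic manifolds which occur in (ii) and (iii). For the closed manifolds set aside in Theorem~\ref{nonlocal}, Theorem~\ref{main} holds, but we do not list the elements of type (iv).

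The proof in \cite{HMT} uses a $\pi_1$--injective Klein bottle, which is not available here. Instead we attach three twist parameters to a triple, and analyze them on trees, in $\mathbb H^3$ and in $\mathbb H^2$.

\section{Geometry of generalized torsion triples}

\subsection{Relations}
If $g=a_jb_j$ for $j=1,\dots,k$, then
\begin{equation}\label{telescope}
g^{a_1}g^{a_2a_1}\cdots g^{a_k\cdots a_1}=b_1\cdots b_k\,a_k\cdots a_1;
\end{equation}
compare \cite[Remark~1.4]{IMT}. A \emph{conjugator} of a triple is an element $s_j$ of the group with $g_j^{s_j}=g_{j+1}$. Put
\[
a_1=s_1,\qquad a_2=s_2,\qquad a_3=(s_2s_1)^{-1},\qquad b_j=a_j^{-1}g_2.
\]
Expressing $g_1$ and $g_3$ as conjugates of $g_2$ in $g_1g_2g_3=1$, we find
\begin{equation}\label{ab}
a_3a_2a_1=b_1b_2b_3=1,\qquad b_ib_j^{-1}=a_i^{-1}a_j.
\end{equation}
Given $s_1$ and $s_2$, we may choose $s_3$ so that $s_1s_2s_3=g_1^{-1}$. Then $s_js_{j+1}s_{j+2}=g_j^{-1}$ for all $j$, and $g_1g_2g_3=1$ is equivalent to
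\begin{equation}\label{R}
s_1s_2^2s_3s_1^2s_2s_3^2=1.
\end{equation}
In the notation $x=s_1$, $s=s_2$, $s'=x^{-2}s_3x^2$, this reads
\begin{equation}\label{R2}
x^2s'^2x^{-1}s^2x^2s's=1.
\end{equation}
If $s'=s$, it is equivalent to $(x^2s^2)^3=x^3$.

The following lemma uses the classical half-turn which inverts two given M\"obius transformations. Fixed points are taken on the Riemann sphere.

\begin{lemma}\label{palindrome}
Let $x\in\PSL(\C)$. Let $C$ be an abelian subgroup whose non-trivial elements are parabolic or loxodromic and share no fixed point with $x$.
\begin{enumerate}
\item If $x^ic_1x^jc_2x^ic_3=1$ with $c_1,c_2,c_3\in C$, then $c_2^{-1}c_1$ commutes with $x^j$. In particular, $c_1=c_2$ if $j=\pm1$.
\item Three elements of $xC$, or of $Cx$, with trivial product are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $C$ contains an element $c\ne1$. The half-turn given by the matrix $xc-cx$ inverts $x$ and $c$, and hence every element of $C$. Conjugating the relation by it and taking inverses gives $c_3x^ic_2x^jc_1x^i=1$. Thus $c_1x^jc_2=c_2x^jc_1$, which is (1). For (2), apply (1) with $i=j=1$ to the cyclic permutations of the relation.
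\end{proof}

If $c$ is a translation and $x(\infty)\ne\infty$, a conjugation fixing $\infty$ gives
\begin{equation}\label{matrices}
x=\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad
c=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
x^{-1}cx^2=\begin{pmatrix}t&*\\1-tu&*\end{pmatrix}.
\end{equation}
Here $\tr(x^{\pm1}c)=t\pm u$. When $t=\pm1$, the group $\langle x,c\rangle$ is $\PSL(\Z)$ if $u=t$, and is its subgroup of index two, the $(3,3,\infty)$ triangle group, if $u=2t$.

\subsection{Twists in $\PSL(\C)$}\label{twistPSL}
For $u,v\in\mathrm{SL}_2(\C)$, put
\[
\gamma(u,v)=\tr[u,v]-2=\tr^2u+\tr^2v+\tr^2(uv)-\tr u\,\tr v\,\tr(uv)-4.
\]
A pair with $\gamma\ne0$ is irreducible and is determined up to conjugacy by these three traces.

Consider a triple of $\Gamma\subset\PSL(\C)$. In this subsection we assume that $g_1$ is loxodromic, or that $\Gamma\subset\PSL(\R)$ and the $g_j$ are elliptic with distinct centers. Lift the $g_j$ to conjugate matrices. Changing all three signs if necessary, we have $g_1g_2g_3=I$. If $t$ is the common trace, then $\gamma(g_1,g_2)=-(t-2)^2(t+1)$. This is non-zero in the loxodromic case. It is positive in the elliptic case, so there $-2<t<-1$.

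Hence there is a unique $\sigma\in\PSL(\C)$ conjugating $(g_1,g_2)$ to $(g_2,g_3)$, and it has order three. The triple is symmetric if and only if $\sigma\in\Gamma$. If $\Gamma\subset\PSL(\R)$, then $\sigma$ lies in $\mathrm{PGL}_2(\R)$, and so in $\PSL(\R)$ because its order is odd.

Lift $\sigma$ so that $\sigma^3=I$. Since $(g_1\sigma^{-1})^3=g_1g_2g_3=I$, we have $\tr\sigma=\tr(g_1^{-1}\sigma)=-1$. Write $d(p)=\mathrm{diag}(p,p^{-1})$, and conjugate so that $g_1^{-1}=d(\lambda)$, where
\[
|\lambda|=e^{-\ell/2}<1,\qquad\text{or}\qquad\lambda=-e^{-i\ell/2}\ \text{ with }\ 0<\ell<2\pi/3,
\]
in the two cases respectively. The diagonal entries of $\sigma$ are then $-1/(1+\lambda)$ and $-\lambda/(1+\lambda)$. Every conjugator has the form $s_j=\sigma^{1-j}d(p_j)\sigma^j$, and
\begin{equation}\label{f}
\tr(g_j^{-k}s_j)=-f(\lambda^kp_j),\qquad\text{where}\quad f(p)=\frac{p+\lambda/p}{1+\lambda}=f(\lambda/p).
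\end{equation}
These traces, for $k\in\Z$, determine $p_j$. Also $s_1s_2=d(p_1p_2)\sigma^{-1}$ and $s_1s_2s_3=d(p_1p_2p_3)$. We define the \emph{twist} $\theta_j$ of $s_j$ by $|p_j|=e^{-\theta_j/2}$ in the loxodromic case. In the elliptic case we define it, modulo $2\pi$, by $p_j=\pm e^{-i\theta_j/2}$.

\begin{lemma}\label{criterion}
Such a triple is symmetric if and only if it has a conjugator in $\Gamma$ which is a torsion element of order two or three.
\end{lemma}

\begin{proof}
If the triple is symmetric, then $\sigma$ is such a conjugator. Conversely, we may assume that the conjugator is $s_1=d(p)\sigma$. It suffices to show that $d(p)\in\Gamma$. If $s_1$ has order three, then $f(p)=\pm1$, so $p$ is $\pm1$ or $\pm\lambda$.

If $s_1$ has order two, then $f(p)=0$, so $p^2=-\lambda$, and \eqref{f} gives $\tr(g_1s_1)=p+p^{-1}$. In $\Gamma$ we have $(g_1s_1)^2=g_1g_2=g_3^{-1}$. Thus $(g_1s_1)^{s_3}$ is a square root of $g_1^{-1}$, so it is diagonal. By its trace it equals $d(p)^{\pm1}$.
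\end{proof}

\subsection{Twists on a tree}
Now let the group act on a simplicial tree, possibly with inversions, and let $g_1$ be hyperbolic with translation length $\ell$. Let $A_j$ be the oriented axis of $g_j$. If $A_1\cap A_2$ contains no edge, or the orientations agree on it, then $g_1g_2$ has translation length at least $2\ell$. If they disagree and the overlap has length $D$, its translation length is $\max\{2\ell-2D,0\}$; see \cite{CM}. Therefore $D=n:=\ell/2$, and $n$ is an integer.

Parametrize $A_1$ and $A_2$ by arc length so that $A_2(t)=A_1(-t)$ for $0\le t\le n$. Then $g_1g_2$ takes $A_2(-n)$ to $A_1(n)$. These points are at distance $\ell$, so they lie on $A_3$. We obtain a tripod with \emph{center} $v=A_j(0)$ and legs
\[
I_j(t)=A_j(-t)=A_{j+1}(t),\qquad 0\le t\le n.
\]
Define the \emph{twist} of $s_j$ by $s_jA_{j+1}(t)=A_j(t-\theta_j)$. If $0\le\theta_j\le\ell$, then
\begin{gather}
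s_jI_j(t)=I_j(\theta_j-t)\qquad(t,\ \theta_j-t\in[0,n]),\label{flip}\\
s_jI_{j+1}(t)=I_j(t+\theta_j),\quad s_jI_j(t+\theta_j)=I_{j-1}(t)\qquad(0\le t\le n-\theta_j).\label{shift}
\end{gather}
In particular, $s_j$ reverses a segment of length $\min\{\theta_j,\ell-\theta_j\}$.

\subsection{A normal form}
In each of these settings, we call a triple with chosen conjugators \emph{normalized} if
\[
s_1s_2s_3=g_1^{-1},\qquad0\le\theta_1\le\theta_2\le\theta_3,\qquad\theta_1+\theta_2+\theta_3=\ell.
\]
Besides cyclic permutation, we use two operations on triples.
\begin{itemize}
\item The \emph{inverse} $(g_1^{-1},g_3^{-1},g_2^{-1})$ has conjugators $s_3^{-1},s_2^{-1},s_1^{-1}$, with twists $\theta_3,\theta_2,\theta_1$. On a tree its center is $v$.
\item The \emph{switch} $(g_1,g_3,g_2^{g_3})$ has conjugators $s_3^{-1},\ g_3^{-1}s_2^{-1}g_3,\ g_1s_1^{-1}g_1^{-1}$, with twists $\ell-\theta_3,\ \ell-\theta_2,\ \ell-\theta_1$. On a tree its center is $I_3(n)$.
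\end{itemize}
These twists are read off from the definition on a tree, and from \eqref{f} in $\PSL(\C)$. By Lemma~\ref{criterion}, the operations do not affect the symmetry of a triple as in Subsection~\ref{twistPSL}.

\begin{lemma}\label{normal}
Every triple as above can be normalized by these operations and a choice of conjugators.
\end{lemma}

\begin{proof}
Replacing $s_j$ by $g_j^{-1}s_j$ adds $\ell$ to $\theta_j$, so we may take $\theta_1,\theta_2\in[0,\ell]$. After a switch and a cyclic permutation if necessary, $\theta_1+\theta_2\le\ell$. Define $s_3$ by $s_1s_2s_3=g_1^{-1}$. Its twist is $\ell-\theta_1-\theta_2$. Cyclic permutation and inversion preserve this product condition and put the twists in any order.
\end{proof}

For a normalized triple in $\PSL(\C)$, write $(p,q,r)=(p_1,p_2,p_3)$, with signs chosen so that $pqr=\lambda$. Put
\[
\xi_j=-\tr s_j=f(p_j),\qquad\zeta=-\tr(s_1s_2)=f\bigl((pq)^{-1}\bigr),\qquad\tau=\xi_1^2+\xi_2^2+\xi_1\xi_2\zeta.
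\]
From $s_j^2=-\xi_js_j-I$ and the definition of $f$ we get
\begin{equation}\label{tau}
\tr(s_1^2s_2^2)=2-\tau,\qquad
\xi_1\xi_2\zeta=\frac{(1+qr/p)(1+pr/q)(1+p^3q^3r)}{(1+pqr)^3}.
\end{equation}

\subsection{Cusped trees}
Let $G_v$ denote the stabilizer of a vertex $v$, and let $Z_v$ be the subgroup fixing every edge at $v$. We call an action \emph{cusped} if each $\overline G_v=G_v/Z_v$ is realized as a Kleinian group in such a way that the edges at $v$ correspond equivariantly to distinct points of the sphere, and every non-trivial element of $\overline G_v$ fixing one of these points is parabolic.

\begin{lemma}\label{tree}
Consider a normalized triple for a cusped action. Put $x=s_1$, $s=s_2$, $s'=x^{-2}s_3x^2$ and $c=s^2$. Let bars denote images in $\overline G_v$, where $v$ is the center.
\begin{enumerate}
\item If $\theta_1=\theta_2=0$, then every $a_i^{-1}a_j$ fixes $I_2$ and lies in $Z_v\cap Z_w$, where $w=I_2(n)$.
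\item If $\theta_1>0$, then $\overline G_v$ contains a conjugate of $\PSL(\Z)$.
\item If $0=\theta_1<\theta_2<n$, then $x^{-1}cx^2$ fixes $I_2[0,n-\theta_2]$. Moreover $\bar x^3=(\bar x^{-1}\bar c)^2=1$, and $\langle\bar x,\bar c\rangle$ is conjugate to $\PSL(\Z)$.
\item If $\theta_1=0$ and $\theta_2=n$, then $s$ and $s'$ reverse $I_2$, and $\overline{s'^2}=\bar c$. If moreover $ss'=s's$ and $\bar c\ne1$, then $\bar x^3=1$ and $\langle\bar x,\bar c\rangle$ is a $(3,3,\infty)$ triangle group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{shift}, each $a_j$ takes $I_2(t)$ to $I_1(t)$. So the $a_i^{-1}a_j$ fix $I_2$, while $a_j$ fixes $v$ and moves the first edge of $I_2$. Since $g_2w=I_1(n)$, each $b_j$ fixes $w$. It moves the last edge of $I_2$, because $g_2I_2(n-1)=A_2(n+1)\ne I_1(n-1)$. By \eqref{ab} and Lemma~\ref{palindrome}(2), the $a_j$ have the same image in $\overline G_v$, and the $b_j$ have the same image in $\overline G_w$.

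(2) Here $0<\theta_1\le\theta_2<n$. Let the first edges of $I_1,I_2,I_3$ correspond to $\infty,0,1$. By \eqref{flip} and \eqref{shift}, $s_1^2$ fixes $\infty$ and sends $0$ to $1$, while $s_2^2$ fixes $0$ and sends $1$ to $\infty$. Their images are parabolic, so they are $z\mapsto z+1$ and $z\mapsto z/(1-z)$. These generate $\PSL(\Z)$.

In the remaining cases $xI_2=I_1$ and $x^2I_2=I_3$, and $c$ fixes the first edge of $I_2$. We place this edge at $\infty$ and write $\bar x,\bar c$ as in \eqref{matrices}.

(3) By \eqref{shift}, $c$ takes $I_3[0,n-\theta_2]$ to $I_1[0,n-\theta_2]$, which gives the first claim. Thus $\bar x^{-1}\bar c\bar x^2$ is a translation, and \eqref{matrices} gives $u=t=\pm1$.

(4) Here $\theta_3=n$, so $s$ and $s'$ reverse $I_2$ by \eqref{flip}. Hence $s^2$, $s'^2$ and $s's$ act at $v$ as translations. Lemma~\ref{palindrome}(1), applied to \eqref{R2}, gives $\overline{s'^2}=\bar c$. If $s$ and $s'$ commute, the translation $\overline{s's}$ has square $\bar c^2$, so it equals $\bar c$. Then \eqref{R2} gives $(\bar x^2\bar c)^3=\bar x^3$, and so $\bar x^3$ commutes with both $\bar x$ and $\bar c$. If $\bar c\ne1$, this forces $\bar x^3=1$. Now $\bar x$ and $\bar x^{-1}\bar c$ both have order three, so $t=\pm1$ and $u=2t$.
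\end{proof}

\section{Triples in hyperbolic and Seifert fibered pieces}

\subsection{Kleinian groups}
In a torsion-free Kleinian group, elementary subgroups are abelian, commutation is transitive on non-trivial elements, and roots are unique. We use the trace identities
\begin{gather*}
\gamma(u^2,v)=\tr^2u\cdot\gamma(u,v),\qquad\gamma(u^3,v)=(\tr^2u-1)^2\gamma(u,v),\\
\gamma(u,[u,v])=\gamma(u,v)\bigl(\gamma(u,v)+4-\tr^2u\bigr),
\end{gather*}
and J{\o}rgensen's inequality \cite{Jor}: if $\langle u,v\rangle$ is discrete and non-elementary, then $|\tr^2u-4|+|\gamma(u,v)|\ge1$.

\begin{lemma}\label{commute}
Let $u_k,v_k$ lie in a torsion-free Kleinian group $\Gamma_k$. If $\tr u_k$ is bounded and $\gamma(u_k,v_k)\to0$, then $u_k$ and $v_k$ commute for large $k$.
\end{lemma}

\begin{proof}
For large $k$ the pair $([u_k,v_k],u_k)$ violates J{\o}rgensen's inequality. So $u_k$ commutes with its conjugate by $v_k$. If $u_k\ne1$, then $v_k$ preserves its fixed point set, and $\langle u_k,v_k\rangle$ is elementary.
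\end{proof}

\begin{proof}[Proof of Theorem~\ref{kleinian}]
Suppose that there is a sequence of normalized loxodromic triples in torsion-free Kleinian groups with $\lambda\to0$. We suppress the index of the sequence. Since $1\ge|p|\ge|q|\ge|r|$, we have $r\to0$, and we may assume that $p$, $q$ and $r/q$ converge.

The diagonal entries of $\sigma$ tend to $-1$ and $0$. Conjugating by diagonal matrices, we may keep $\sigma$ bounded. Then $s_j=O(1/|p_j|)$, while $\xi_2$ and $\xi_3$ are $O(|q|)$. Thus $s_2^2$ is bounded and $s_3^2=O(|q/r|)$. In the first three cases below $pr/q\to0$, so $\xi_1\xi_2\zeta\to1$ by \eqref{tau}.

\smallskip\noindent\textbf{Case 1.} $\lim q\ne0$.

The traces $-\xi_1,-\xi_2,-\zeta$ of $a_1,a_2,a_3$ are bounded. For distinct $i,j,k$ we have $\tr(a_i^{-1}a_j)=\tr a_i\tr a_j-\tr a_k$. Substitution gives
\[
\gamma(a_1^{-1}a_2,\ a_2^{-1}a_3)=(1-\xi_1\xi_2\zeta)\,\gamma(s_1,s_2)\longrightarrow0.
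\]
By Lemma~\ref{commute}, the $a_i^{-1}a_j$ eventually generate an abelian group $C$. If $C=1$, then $s_1^3=1$, so $s_1=1$. If $C\ne1$, then \eqref{ab} and Lemma~\ref{palindrome}(2) show that $a_1$ and $b_1$ each share a fixed point with $C$, so they commute. In either case $s_1$ commutes with $g_2=a_1b_1$, contradicting $g_1\ne g_2$.

\smallskip\noindent\textbf{Case 2.} $p\to0$.

The traces of $s_1^2$, $s_2^2$ and $u=s_1^2s_2^2$ tend to $-2$, $-2$ and $1$. Hence $\gamma(u,s_1^2)\to1$ and $\gamma(u^3,s_1^2)\to0$. By Lemma~\ref{commute}, $s_1^2$ eventually commutes with $u^3$, and hence with $u$. This is a contradiction.

\smallskip\noindent\textbf{Case 3.} $p\to p_0\ne0$, $q\to0$ and $r/q\to0$.

We may assume that $s_1$ and $-s_2^2$ converge to matrices $x$ and $c$. Then $\tr x=-p_0$, $\tr c=2$, and $\tr(xc)-\tr x=-\lim\xi_2\zeta=-1/p_0$. So they are conjugate to the pair in \eqref{matrices} with $tu=1$. In particular, $\gamma(c,x^{-1}cx^2)=0$.

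By Lemma~\ref{commute}, $s_2^2$ eventually commutes with $s_1^{-1}s_2^2s_1^2$. The limits commute too, so $t^2=1$. It follows that $\gamma(s_1^3,s_2^2)\to0$, and so $s_1$ eventually commutes with $s_2^2$. This contradicts $\gamma(x,c)=u^2\ne0$.

\smallskip\noindent\textbf{Case 4.} $\lim p\ne0$, $q\to0$ and $\lim r/q\ne0$.

Now $s_1$, $s_2^2$ and $s_3^2$ are bounded. In the notation of \eqref{R2}, $(s's)^{-1}=\pm s_3^2s_1s_2^2s_1^2$ is therefore bounded. So $\gamma(s,s')$ is bounded, and $\gamma(s^2,s')=\xi_2^2\gamma(s,s')\to0$. Hence $s$ and $s'$ eventually commute.

The element $x$ does not commute with $s$, since otherwise all the $s_j$ would commute with $g_1$. Lemma~\ref{palindrome}(1) and \eqref{R2} give $s'^2=s^2$, so $s'=s$. Then $(x^2s^2)^3=x^3$, and uniqueness of roots gives $x=s^{-2}$, a contradiction.

\smallskip
This proves the existence of $L$. A hyperbolic piece has finitely many closed geodesics of length at most $L$, so it remains to consider parabolic triples. Their entries have distinct fixed points, since cusp subgroups are abelian, malnormal and torsion-free. Three such parabolics with trivial product are the standard generators of a thrice-punctured sphere group. So we may take $g_1(z)=z+2$ and $g_2(z)=z/(1-2z)$.

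Fix disjoint cusp neighborhoods, and let $H$ be the height of the horoball at $\infty$. As $g_2$ is conjugate to $g_1$, the horoball at $0$ has diameter $1/H$. Hence $H\ge1$, and $g_1$ has length at most $2$ on the cusp torus. This leaves finitely many conjugacy classes.
\end{proof}

\subsection{Fuchsian groups}
We need two classical results on cocompact triangle groups.

\begin{theorem}[Knapp \cite{Kn}; see also \cite{KS}]\label{knapp}
Suppose that the reflections in the sides of a compact hyperbolic triangle generate a discrete group, with orientation-preserving subgroup $H$. Then $H$ is a triangle group. Up to order, the angles divided by $\pi$ and the type of $H$ appear in the following table, in which all fractions are reduced.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
(\frac1l,\frac1m,\frac1n)&(l,m,n)\\
(\frac2l,\frac1n,\frac1n)&(2,l,n)\\
(\frac12,\frac1n,\frac2n),\ (\frac13,\frac1n,\frac3n),\ (\frac1n,\frac1n,\frac4n),\ (\frac2n,\frac2n,\frac2n)&(2,3,n)\\
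(\frac13,\frac17,\frac27)&(2,3,7)
\end{array}
\]
\end{theorem}

\begin{theorem}[Singerman \cite{Si}]\label{singerman}
A Fuchsian group $\Gamma$ containing a triangle group $H$ is a triangle group. If $H$ has type $(2,m,n)$ with $m\le n$, then $\Gamma$ has type $(2,m',n)$ with $m'\le n$. In that case $H$ is not a normal subgroup of index three, and $H=\Gamma$ unless $n=m$ or $n=2m$.
\end{theorem}

The statements about type $(2,m,n)$ are read off from Singerman's list of inclusions.

\begin{proposition}\label{fuchsian}
A triple of a discrete group $\Gamma\subset\PSL(\R)$ whose entries are hyperbolic, or elliptic with distinct centers, is symmetric.
\end{proposition}

\begin{proof}
Suppose not, and normalize the triple. By Lemma~\ref{criterion}, $\theta_1>0$ and $\xi_3\ne0$. Take $p_j=e^{-\theta_j/2}$ for $j=1,2$ in the hyperbolic case, and $p_j=e^{-i\theta_j/2}$ for $j=1,2$ in the elliptic case. Let $S$ be $\cosh$ if $\lambda>0$, $\sinh$ if $\lambda<0$, and $\sin$ in the elliptic case. Then
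\[
\xi_j=\frac{S(\ell/4-\theta_j/2)}{S(\ell/4)},\qquad
\zeta=\frac{S(\ell/4+\theta_1/2+\theta_2/2)}{S(\ell/4)}>0.
\]
Since $\theta_2+\theta_3<\ell$, we have $0<|\xi_3|\le\xi_2\le\xi_1<1$, and $|\xi_3|=\xi_2$ only if $\theta_3=\theta_2$. Write $|\xi_j|=2\sin(\delta_j/2)$, so that
\[
0<\delta_3\le\delta_2\le\delta_1<\pi/3.
\]
Thus $s_j$ is a rotation through $\pm(\pi-\delta_j)$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $\tau<3$. If $S\ne\cosh$, then $\xi_1\xi_2\zeta\le1$.}

The functions $\log\sinh$ and $\log\sin$ are concave on the relevant intervals. This gives the second assertion, and with it the first when $S\ne\cosh$.

Let $S=\cosh$, so that $1>p\ge q\ge r>0$. Fix $p,q$ and let $r$ vary in $(0,q]$. Both $\xi_1=(p+qr)/(1+pqr)$ and $\xi_2=(q+pr)/(1+pqr)$ increase with $r$. By \eqref{tau},
\[
\frac{d\log(\xi_1\xi_2\zeta)}{d\log r}=\phi(u_1)+\phi(u_2)+\phi(u_3)-3\phi\Bigl(\frac{u_1+u_2+u_3}3\Bigr),
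\]
where $\phi(u)=e^u/(1+e^u)$, and $u_1,u_2,u_3\le0$ are the logarithms of $qr/p$, $pr/q$ and $p^3q^3r$. This is non-negative, because $\phi$ is convex on $(-\infty,0]$. So $\tau$ is largest at $r=q$. For $r=q$, direct expansion gives
\[
\xi_2\zeta+\xi_1+\xi_2^2=p+p^{-1}+1,\qquad\frac{(1-\xi_1)^2}{\xi_1-\xi_2^2}=p+p^{-1}-2,
\]
and therefore
\[
\tau=3\xi_1+\frac{\xi_1(1-\xi_1)^2}{\xi_1-\xi_2^2}+(1-\xi_1)\xi_2^2.
\]
The right side is strictly increasing in $\xi_2\in[0,\xi_1]$. Hence
\begin{equation}\label{sandwich}
1+\xi_1+\xi_1^2<\tau\le1+2\xi_1+\xi_1^2-\xi_1^3\qquad\text{if }r=q,
\end{equation}
with equality only if $\xi_2=\xi_1$. The last polynomial increases on $[0,1]$ from $1$ to $3$. This completes Step~1.

\smallskip\noindent\textbf{Step 2.} \emph{The group $H=\langle s_1^2,s_2^2\rangle$ is the rotation group of a triangle with angles $\delta_1,\delta_2,\beta$, where $\tau=2+2\cos\beta$ and $\beta>\pi/3$.}

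We first check that $s_1$ and $s_2$ have distinct centers. View $\mathbb H^2$ as a hyperboloid in $\mathfrak{sl}_2(\R)$, and let $N_j$ be the traceless part of $g_j$. The $N_j$ are distinct and are permuted by $\sigma$. So their differences span the plane orthogonal to the center $o$ of $\sigma$. The center of $s_j$ is orthogonal to $N_j-N_{j+1}$, so a common center of $s_1$ and $s_2$ would be $o$. Then $s_1\sigma^{-1}$ would fix $o$ and $N_1$, giving $s_1=\sigma$, which is excluded.

Consequently $\gamma(s_1,s_2)=\xi_1^2+\xi_2^2+\zeta^2+\xi_1\xi_2\zeta-4>0$. As a quadratic in $\zeta$, this has the roots $2\cos\frac{\delta_1+\delta_2}2$ and $-2\cos\frac{\delta_1-\delta_2}2$. Since $\zeta>0$, it exceeds the first root, and so $\tau>2-2\cos(\delta_1+\delta_2)$. Together with Step~1, this gives $\tau=2+2\cos\beta$ with $\pi/3<\beta<\pi-\delta_1-\delta_2$.

The traces of $-s_1^2$, $-s_2^2$ and their product are $2\cos\delta_1$, $2\cos\delta_2$ and $-2\cos\beta$. These are the traces for the standard rotations of that triangle, which proves Step~2.

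\smallskip\noindent\textbf{Step 3.} \emph{The contradiction.}

As $\delta_2\le\delta_1<\pi/3<\beta$, Theorem~\ref{knapp} leaves the following values of $(\delta_1,\delta_2,\beta)/\pi$:
\[
\text{(a) }(\tfrac1m,\tfrac1n,\tfrac12),\ 4\le m<n;\qquad
\text{(b) }(\tfrac2n,\tfrac1n,\tfrac12),\ n\text{ odd};
\]
\[
\text{(c) }(\tfrac1n,\tfrac1n,b),\ b\in\{\tfrac12,\tfrac23,\tfrac25,\tfrac4n\}.
\]
In each case $n\ge4$, and $H$ has a period $2$ and largest period $\max\{n,5\}$. By Theorem~\ref{singerman}, no elliptic element of $\Gamma$ has larger order. If $n$ were even, $s_2$ would have order $2n$. In (b), $s_1$ would have order $2n$. So $n$ is odd, (b) does not occur, and the elliptic elements of $\Gamma$ have order at most $n$. Since $s_3^2$ is a non-trivial rotation through $\pm2\delta_3$ with $\delta_3\le\pi/n$, we get $\delta_3=\delta_2$. Hence $\theta_3=\theta_2$.

In (c), all three twists are then equal, so $s_j^\sigma=s_{j+1}$. Thus $\sigma$ normalizes $\Gamma'=\langle s_1,s_2,s_3\rangle$. As $\sigma\notin\Gamma'$, the group $\Gamma'$ is normal of index three in a Fuchsian group. But $\Gamma'$ contains $H$, so it is a triangle group with a period $2$. This contradicts Theorem~\ref{singerman}.

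In (a), Theorem~\ref{singerman} gives $\Gamma=H$. So $s_1$ lies in the maximal cyclic subgroup $\langle s_1^2\rangle$ of order $m$, and $m$ is odd. Also $\tau=2$ and $\xi_2<\xi_1=2\sin(\pi/2m)\le(\sqrt5-1)/2$. If $S\ne\cosh$, Step~1 gives $\tau\le1+2\xi_1^2<2$. If $S=\cosh$, we use \eqref{sandwich}. For $m=5$ we have $\xi_1+\xi_1^2=1$, so $\tau>2$. For $m\ge7$ we get $\tau<2$, because $\xi=2\sin(\pi/14)$ satisfies $2\xi+\xi^2-\xi^3=1$. Each possibility contradicts $\tau=2$.
\end{proof}

\subsection{Orbifolds and Seifert fiber spaces}

\begin{proof}[Proof of Theorem~\ref{orbifold}]
The entries of a triple preserve orientation, since they are conjugate and their product is trivial.

\smallskip\noindent\textbf{Case 1.} The orbifold is Euclidean.

If it has boundary, $\Gamma$ is infinite cyclic or infinite dihedral, and has no triples. Suppose that it is closed. If the $g_j$ are translations, their vectors have equal length and sum zero, so they make angles $2\pi/3$. Choose conjugators with $s_1s_2s_3=1$. One of them preserves orientation. It is a rotation of order three which permutes the $g_j$.

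If $g_1$ is a rotation through $\varphi$, the other entries are rotations through $\pm\varphi$. Hence all three have the same angle $\pm2\pi/3$. Then $\Gamma$ is the semidirect product of a hexagonal lattice $\Lambda$ and a rotation group of order $3$ or $6$. Write $g_j(z)=\omega z+(1-\omega)z_j$, where $\omega$ is a primitive cube root of unity. The relation says that $z_1+\omega z_2+\omega^2z_3=0$, so the centers $z_j$ coincide or form an equilateral triangle.

The classes of $(1-\omega)z_j$ in $\Lambda/(1-\omega)\Lambda\cong\Z/3$ agree up to sign, by conjugacy, and have sum zero. So they are equal, and $z_1-z_2\in\Lambda$. One of the rotations $z\mapsto\omega^{\pm1}(z-z_2)+z_1$ permutes the centers cyclically, and both lie in $\Gamma$.

\smallskip\noindent\textbf{Case 2.} The orbifold is hyperbolic.

Give it geodesic boundary, so that $\Gamma\subset\mathrm{PGL}_2(\R)\subset\PSL(\C)$ has no parabolic elements. If the $g_j$ are elliptic with a common center, each is $g_1^{\pm1}$. They must then be equal and of order three, and we take $\sigma=g_1$. Otherwise, if the orbifold is orientable, Proposition~\ref{fuchsian} applies.

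Suppose that it is non-orientable. Elliptic entries with distinct centers would generate a triangle group, by Theorem~\ref{knapp}. The orientation cover would then have exactly three cone points, whereas their number is even. So $g_1$ has infinite order. By Lemma~\ref{criterion}, it suffices to derive a contradiction from the assumption that no conjugator has order two or three.

If there is boundary, $\Gamma$ is a free product of cyclic groups. It acts on a tree with finite vertex stabilizers and trivial edge stabilizers, and $g_1$ is hyperbolic on this tree. Normalize the triple. If $\theta_2>0$, then $s_2^2$ fixes an edge, so $s_2^2=1$. If $\theta_2=0$, the $a_j$ agree on $I_2$ by \eqref{shift}. They are then equal, so $s_1^3=1$.

If the orbifold is closed, some non-separating simple closed curve crosses $g_1$ essentially. To see this, take a one-sided curve $\alpha$. If it does not work, cut along it and choose disjoint essential arcs which cut the result into disks with at most one cone point each. Each arc closes up to a simple closed curve meeting $\alpha$ once, and one of these curves crosses $g_1$ essentially.

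The action on the tree dual to such a curve is cusped, as we see by giving the cut orbifold a metric with cusps. All $Z_v$ are trivial, and the setwise stabilizer of each edge is cyclic. Normalize the triple on this tree. An element fixing two adjacent edges is trivial and $s_j^2\ne1$, so $\min\{\theta_j,\ell-\theta_j\}\le1$ for all $j$. In particular $\theta_2\le1$. If $\theta_1=1$, then $\theta_3=\ell-2$ is positive and even, which violates this inequality. So $\theta_1=0$, and parts (1), (3) and (4) of Lemma~\ref{tree} all give $s_1^3=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{seifert}]
Let $g=g_1$ belong to a triple. Every element conjugates $h$ to $h^{\pm1}$. Since three is odd, $g$ commutes with $h$ and $g\notin\langle h\rangle$. Apply Theorem~\ref{orbifold} to $\pi_1(X)/\langle h\rangle$, lift $\sigma$ to $a$, and put $b=a^{-1}g$. Then $a^3\in\langle h\rangle$, so $a$ commutes with $h$. We have $g_2=(gh^i)^a$ and $g_3=(gh^j)^{a^2}$ for some $i,j$. By \eqref{telescope},
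\[
1=g_2g_3g_1=b^3a^3h^{i+j}.
\]
The same computation proves the converse.

If the base is orientable and hyperbolic, the image of $g$ has cyclic centralizer. The preimage of this centralizer is abelian, so $gh^i$ is conjugate to $g$ only for $i=0$. Finally, any $g=ab\ne1$ with $a^3b^3=1$ belongs to a triple, by \eqref{telescope}.
\end{proof}

\section{Generalized torsion elements of order three in $3$--manifold groups}

\subsection{Classification of triples and of manifolds}
If $M$ is Seifert fibered, Theorem~\ref{main} follows from Corollary~\ref{seifert}. If $M$ is hyperbolic, it follows from Theorem~\ref{kleinian} and the description of parabolic triples in its proof.

If $M$ is a Sol manifold, then $G$ has no triples. Indeed, $G$ has a normal subgroup $\Z^2$ with infinite cyclic or infinite dihedral quotient, so a triple would lie in $\Z^2$. Conjugation preserves an indefinite quadratic form $Q$ on $\R^2$, the product of the eigencoordinates of the Anosov monodromy, and $Q$ does not vanish on $\Z^2\setminus\{0\}$. From $Q(g_1)=Q(g_2)=Q(g_1+g_2)$, the Gram determinant of $g_1,g_2$ would be $\frac34Q(g_1)^2>0$, which is impossible.

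From now on we exclude these cases. For every piece $D^2(2,2)$, replace its boundary torus by its core Klein bottle. Then $G$ acts on the tree dual to the resulting tori and Klein bottles, and only the Klein bottle edges are inverted. Each vertex corresponds to a hyperbolic piece, where $Z_v=1$, or to a Seifert fibered piece with hyperbolic base, where $Z_v$ is the fiber subgroup. Giving the bases metrics with cusps, we see that the action is cusped. The pointwise stabilizer of an edge is $\Z^2$.

An element fixing two edges at $v$ lies in $Z_v$. By minimality of the decomposition, fibrations do not match across a torus and do not extend over an adjacent $D^2(2,2)$. So $Z_v\cap Z_w=1$ for adjacent vertices. It follows that:
\begin{itemize}
\item[$(*)$] only the identity fixes a segment of length three, and $Z_v\cap Z_w=1$ whenever $v\ne w$.
\end{itemize}

\begin{lemma}\label{edge}
The entries of a triple do not fix a common edge.
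\end{lemma}

\begin{proof}
Suppose that they fix $e=[v,w]$. Assume first that they fix other edges too. Then each lies in $Z_v$ or $Z_w$. Two of them, and hence all three, lie in the same group, say $Z_v$. By $(*)$ the conjugators fix $v$. Thus $g_j=g_1^{\pm1}$, which is impossible.

Otherwise the conjugators preserve $e$. They act on its stabilizer $\Z^2$ through a group $\{1,\iota\}$ with $\iota^2=1$. So some entry $g$ satisfies $3g=0$ or $\iota g=-2g$, again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Case 1.} $g_1$ fixes a point of the tree.

By Serre's lemma \cite[I.6.5]{Se}, the $g_j$ fix a common point. They cannot all invert one edge, so they fix a vertex $v$. Let $X$ be the corresponding piece.

If $g_1$ fixes no edge, then $v$ is the only fixed point of each $g_j$, and the conjugators lie in $G_v$. So we have a triple of $\pi_1(X)$. It is of type (i), (ii) or (iii) by Corollary~\ref{seifert}, Theorem~\ref{kleinian} and the description of parabolic triples.

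Otherwise each $g_j$ fixes an edge at $v$. By Lemma~\ref{edge}, no two of them fix the same edge. Their images in $\overline G_v$ are thus parabolics with distinct fixed points and trivial product, and they generate a thrice-punctured sphere group. If $X$ is hyperbolic, this gives a totally geodesic immersion of $P$. If $X$ is Seifert fibered, it gives a finite cover of the base by $P$, and $\langle g_1,g_2\rangle$ determines a section of the induced cover $P\times S^1$ of $X$. In both cases the triple is of type (ii).

\smallskip\noindent\textbf{Case 2.} $g_1$ is hyperbolic on the tree.

Then $g_1$ is not conjugate into a piece. Normalize the triple and use the notation of Lemma~\ref{tree}. If $\theta_2=0$, Lemma~\ref{tree}(1) and $(*)$ give $s_1^3=1$, which is impossible. Since $s_j^2\ne1$, $(*)$ also gives
\begin{equation}\label{short}
\min\{\theta_j,\ell-\theta_j\}\le2\qquad\text{for all }j.
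\end{equation}
Hence $\theta_2$ is $1$ or $2$. Let $X$ be the piece of the center $v$. Let $T\subset\partial X$ be the torus determined by the first edge of $I_2$, and let $Y$ be the piece on the other side of $T$.

If $\theta_2=1$, then $s$ inverts this edge, so $Y=D^2(2,2)$. If $\theta_2=2$, then $s$ fixes $m=I_2(1)$ and interchanges two edges there. So $s$ has order two in $\overline G_m$, and the piece of $m$ has an exceptional fiber of even index. That piece is $Y$, unless $Y=D^2(2,2)$, in which case it is $X$. In every case $Y$ has an exceptional fiber of even index.

When $\theta_2=2$, we have $1\ne c=s^2\in Z_m$. Hence $\bar c\ne1$, and the setwise stabilizer $\langle s,Z_m\rangle$ of $I_2[0,2]$ is abelian. So, unless $\theta_2=n=1$, Lemma~\ref{tree} shows that $\overline G_v$ contains a $(2,3,\infty)$ or $(3,3,\infty)$ triangle group. Then $X$ is Seifert fibered, and its base is covered by an orbifold of Euler characteristic $-1/6$ or $-1/3$.

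A hyperbolic orbifold with boundary and only cone points has $\chi\le-1/6$, with equality only for the disk with cone points of orders $2$ and $3$. Therefore $X=D^2(2,3)$ in cases (2) and (3) of Lemma~\ref{tree}. In case (4) with $n=2$, $X$ is $D^2(2,3)$ or $D^2(3,3)$. The triple is of type (iv).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{manifolds} and \ref{local}]
Let $X$ be a Seifert fibered piece with regular fiber $h$. If its base is non-orientable, $h$ is conjugate to $h^{-1}$. Suppose that the base is orientable and that an index is divisible by $k\in\{2,3\}$. Choose $a\notin\langle h\rangle$ with $a^k\in\langle h\rangle$. The image of $a$ is a rotation in an infinite orbifold group, so some $y\in\pi_1(X)$ does not commute with $a$. Put $b=(a^{-1})^y$. Then $ab\ne1$ and $a^kb^k=1$, so $ab$ has order at most $k$ by \eqref{telescope}.

Thus (1) is sufficient in Corollary~\ref{manifolds}, and (2) and (3) clearly are. We also see that type (iv) forces generalized torsion of order two. Corollary~\ref{local} now follows from Theorem~\ref{main} and \cite{HMT}.

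Conversely, suppose that $G$ has generalized torsion of order at most three and that (1) fails. By \cite{HMT} the order is three, and the triple is of type (ii) or (iii). It remains to consider type (ii) in a Seifert fibered piece $X$. Its base $B$ is orientable and is covered by $P$, so $\chi(B)=-1/d$, where $d$ is the degree. All cone points have order at least five, so $\chi(B)\le-3/5$. Hence $d=1$ and $X=P\times S^1$.
\end{proof}

\begin{remark}
If $\partial M$ consists of tori and (1) fails, the pair of pants in (2) can be taken to be embedded. In $P\times S^1$ it is a section. In a cusped hyperbolic manifold, Agol \cite{Ag} proved that an immersed thrice-punctured sphere is embedded, except for the clasped one in the Whitehead link complement and its fillings. The latter has boundary curves of two different slopes on one torus. By the argument of Lemma~\ref{edge}, these are not freely homotopic in $M$ when no piece is $D^2(2,2)$.
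\end{remark}

\subsection{Elements which are not conjugate into a piece}

\begin{proof}[Proof of Theorem~\ref{nonlocal}]
Given $x,s,s'$, put $s_1=x$, $s_2=s$ and $s_3=x^2s'x^{-2}$. Then \eqref{R} holds, so the elements $(s_js_{j+1}s_{j+2})^{-1}$ are conjugate and have trivial product. Moreover $s_1s_2s_3$ is conjugate to $x^{-1}sx^2s'$. We have $x^2\notin\pi_1(T)$, since otherwise the relation would put $x$ in $\pi_1(T)$. So this word is cyclically reduced and is not conjugate into a piece. By \cite{HMT} its order is not two.

For the converse we continue Case~2 of the proof of Theorem~\ref{main}. We first rule out cases (2) and (3) of Lemma~\ref{tree}. In these cases $X=D^2(2,3)$, so $\partial Y$ is disconnected by hypothesis. In particular no edge at $v$ is inverted. Hence $\theta_2=2$ and $\theta_1\in\{0,2\}$.

Suppose that $\theta_1=2$. Then $\ell-\theta_3=4$, so $\theta_3=2$ by \eqref{short}. Put $c_j=s_j^2$ and $m_j=I_j(1)$. By \eqref{shift}, $c_jm_{j+1}=m_{j-1}$. Write \eqref{R} as
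\[
s_1\cdot(c_2s_3c_2^{-1})\cdot(c_2c_1s_2c_1^{-1}c_2^{-1})\cdot(c_2c_1c_3)=1.
\]
The first three factors fix $m_1$ and give half-turns in $\overline G_{m_1}$. The last fixes the edge $[v,m_1]$. A product of three half-turns of $\mathbb H^2$ is non-trivial. So a non-zero multiple of a boundary curve of the base of $Y$ vanishes in rational homology. This is impossible when the boundary is disconnected.

Suppose that $\theta_1=0$ and $n=3$. The switched triple can again be normalized with twists $0,2,4$, and its center is $I_3(3)$. So this vertex also belongs to a piece $D^2(2,3)$. But $s_3$ takes it to $I_3(1)=x^2m$. Hence $Y=D^2(2,3)$, a contradiction.

Suppose that $\theta_1=0$ and $n\ge4$. By Lemma~\ref{tree}(3), $x^{-1}cx^2$ fixes $I_2[0,n-2]$ and has image $\bar c^{-1}\ne1$. By $(*)$, $n=4$ and $x^{-1}cx^2c\in Z_v\cap Z_m=1$. Now $s'$ reverses $I_2[2,4]$, and $e=sx^2$ takes $I_2[0,2]$ to $I_2[2,4]$. So $s''=e^{-1}s'e$ reverses $I_2[0,2]$, and it commutes with $s$. Substituting $x^{-1}cx^2=c^{-1}$ and $s'=es''e^{-1}$ in \eqref{R2}, and conjugating, we get
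\[
x^2s''^2x^{-2}c^{-1}x^2s''s=1.
\]
Since $\bar x^{-2}=\bar x$ moves $\infty$, Lemma~\ref{palindrome}(1) gives $(s''s)^2=s''^2c\in Z_v\cap Z_m=1$. Hence $s''s=1$, and
\[
x^{-1}cx^2c=1,\qquad x^2c^{-1}x^{-2}c^{-1}x^2=1
\]
in $\pi_1(X)$. These relations force $[x]=0$ in $H_1(X)\cong\Z$. But $x^3$ is a non-trivial power of the fiber of the trefoil exterior, which is non-zero in homology. This is a contradiction.

So case (4) holds, and $g_1^{-1}=xsx^2s'x^{-2}$. If $n=1$, then $Y=D^2(2,2)$. If $n=2$, the piece of $m$ is $Y$. Indeed, otherwise $X$ would have a fiber of even index, and $M$ would consist of $D^2(2,3)$ and $D^2(2,2)$. In both cases $s,s'\in\pi_1(Y)\setminus\pi_1(T)$ and $s's\in\pi_1(T)$.

The squares $s^2$ and $s'^2$ lie in the fiber subgroup of $Y$, which meets $Z_v$ trivially. They have the same image in $\overline G_v$, so they are equal, and \eqref{R2} is the required relation. If $n=2$, then $s$ and $s'$ commute, so $s=s'$.
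\end{proof}

\subsection{Examples}\label{examples}
Triples of type (i) were constructed in the proof of Corollary~\ref{manifolds}.

\begin{example}
Glue two copies of $P\times S^1$ along their three boundary tori, interchanging the oriented fiber and the oriented boundary curve of $P$ on each. A section in either piece is a coherent pair of pants. So $G$ has generalized torsion of order three, although the groups of the pieces have no generalized torsion at all.

For hyperbolic examples, start with three vertical arcs in $S^2\times[0,1]$. By Myers \cite[Theorem~1.1]{My}, they are homotopic, relative to their ends, to arcs whose exterior is irreducible, boundary-irreducible, anannular and atoroidal. Glue the two spheres so as to obtain a knot in $S^2\times S^1$. Its exterior is hyperbolic, by \cite[Lemma~2.1]{My} and Thurston's hyperbolization theorem, and the gluing sphere gives a coherent pair of pants. All but finitely many Dehn fillings are hyperbolic and keep the meridian non-trivial. They give closed examples of type (iii).
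\end{example}

\begin{example}\label{ex:three}
In each of the following manifolds Theorem~\ref{nonlocal} provides an element of type (iv), and exactly one of the pieces listed in Corollary~\ref{local} is present.

(a) Let $X=D^2(3,3)$ have group $\langle x,y\mid x^3=y^3\rangle$ and peripheral basis $xy$, $h=x^3$. Let $Y=D^2(2,5)$, and let $s\in\pi_1(Y)$ be a square root of its regular fiber. Glue so that $s^2=x^{-2}y=h^{-1}xy$. Then $(x^2s^2)^3=x^3$, and we take $s'=s$.

(b) Let $X=D^2(2,3)$, with meridians $\mu,\nu$ satisfying $\mu\nu\mu=\nu\mu\nu$, and fiber $h=(\mu\nu)^3$. Put $x=\mu\nu h$ and $y=\nu\mu h$. Then $x^3=y^3$, and $x^{-2}y=h^{-1}\nu^{-2}$ is a primitive peripheral element. Attach $Y=D^2(2,5)$ so that $s^2=x^{-2}y$, and again take $s'=s$.

(c) Let $X=D^2(2,5)$ have generators $x,y$ with $x^5=h^2$ and $y^2=h^{-1}$, and peripheral basis $c=xy$, $h$. Then $x^2cx^{-1}cx^2=x^3y^2x^2=h$. The group of $Y=D^2(2,2)$ is $\langle s,s'\mid s^2=s'^2\rangle$, with peripheral basis $s^2$, $s's$. Glue by $s^2=c$ and $s's=h^{-1}$. Neither of the two fibers $s^2$ and $s's^{-1}$ of $Y$ is parallel to $h$, so $X$ and $Y$ are the pieces of the result.
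\end{example}

\begin{example}\label{ex:four}
Let $X$ and $Y$ be copies of $D^2(2,5)$, with regular fibers $h=x^2$ and $k=y^2$ respectively. Choose a peripheral basis $h,e$ for $X$, and glue so that $k=h^{-1}e^{-2}$. The element $g=xey$ is not conjugate into a piece. It equals $a_jb_j$ for
\[
(a_1,\dots,a_4)=(xe,\ x,\ xek,\ xh^{-1}),\qquad(b_1,\dots,b_4)=(y,\ ey,\ k^{-1}y,\ hey).
\]
We have $a_4a_3a_2a_1=ekhe=1$ and $b_1b_2b_3b_4=y\,ehe\,y=1$. By \eqref{telescope}, a product of four conjugates of $g$ is trivial, and by Corollary~\ref{local} no shorter product is. Thus $g$ has order four, although no piece is $D^2(2,2)$, $D^2(2,3)$ or $D^2(3,3)$.
\end{example}

\end{document}
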